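\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\mM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Sum}{\mathrm{Sum}}

\title{Synthesis of Infinite State Systems without Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Drucker and Rabinovich proved that $\MSO$-definable parity games have $\MSO$-definable uniform memoryless winning strategies in labelled ordinals below $\omega^\omega$, and in labelled $k$-ary trees with the selection property. Their proof uses selection, which fails in every ordinal from $\omega^\omega$ on.

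We show that the conclusion holds in all labelled ordinals, with strategy formulas that are computable and do not depend on the ordinal. More generally, a labelled linear order has definable strategies exactly when its definable binary relations have definable uniformizers. A labelled $k$-ary tree has definable strategies exactly when it has the selection property. The generalized Church problem is solved in the same range.
\end{abstract}

\section{Introduction}

Let $\mM$ be a structure. Monadic Second-Order logic ($\MSO$) over $\mM$ gives finite descriptions of infinite games, and one would like to describe winning strategies in the same language:

\medskip
\noindent\framebox{\begin{minipage}{0.96\hsize}
\centerline{\bf Definable Strategies Problem for $\mM$}\vskip4pt
\noindent\emph{Input:} $\MSO$ formulas that define a parity game in $\mM$.

\noindent\emph{Task:} Define in $\mM$ a uniform memoryless winning strategy for each player.
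\end{minipage}}
\medskip

We say that $\mM$ \textbf{has definable strategies} if such definitions exist for every input. Our aim is to determine which labelled linear orders, and which labelled $k$-ary trees, have this property.

\subsection{Review of earlier results}

B\"uchi and Landweber \cite{BL69} solved Church's synthesis problem by means of games on finite graphs. Finitely described strategies were later found for pushdown games \cite{Wal01}, for prefix-recognizable games \cite{Cac02}, for Church's problem with parameters \cite{Rab07}, and for games over the alphabet $\mathbb N$ \cite{BT22}. Drucker and Rabinovich gave a general treatment. Their main theorem is:

\begin{thm}[{\cite[Section 4]{DR25}}]\label{thm:DR}
The following structures have definable strategies:
\begin{enumerate}
\item Expansions by unary predicates of an ordinal $\alpha<\omega^\omega$.
\item Expansions by unary predicates of the full $k$-ary tree $\mathcal T_k$ that have the selection property.
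\end{enumerate}
\end{thm}

They code strategies by tuples of sets, and use the selection property to single out one winning code. This method stops at $\omega^\omega$, since Rabinovich and Shomrat \cite{RS08} showed that selection fails in every ordinal $\alpha\ge\omega^\omega$. Colcombet and Rabinovich \cite{CR26} recently restored uniformization over the countable ordinals, but in an extension of $\MSO$ that can choose cofinal $\omega$-sequences. For trees some hypothesis is needed: Carayol, L\"oding, Niwi\'nski and Walukiewicz \cite{CLNW10} found an expansion of $\mathcal T_2$ without definable strategies.

\subsection{Overview of our results}

A \textbf{chain} is a linear order expanded by finitely many unary predicates. It is a \textbf{labelled ordinal} if the order is a well-order. We first remove the bound $\omega^\omega$.

\begin{thm}[\textbf{Definable strategies in all ordinals}]\label{thm:ord}
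From formulas for a parity game one can compute two formulas that define uniform memoryless winning strategies for the two players, in every labelled ordinal in which the given formulas define a parity game.
\end{thm}

There is no restriction on the cardinality of the ordinal, on the predicates, or on the degree of the game.

The theorem cannot hold for all chains. In $(\mathbb Q,<)$, a player who must move from $x$ to some $y>x$ has no definable way of doing so. We show that choosing a single move is the only obstacle. A \textbf{quasi-strategy} may offer several moves at a vertex, and it is winning if it wins however these offers are resolved.

\begin{thm}[\textbf{Definable quasi-strategies in all chains}]\label{thm:quasi}
From formulas for a parity game one can compute two formulas that define uniform winning quasi-strategies for the two players, in every chain in which the given formulas define a parity game.
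\end{thm}

This leads to exact criteria for both families of structures in Theorem \ref{thm:DR}. Following \cite{DR25}, $\mM$ has \textbf{weak first order uniformization} if every definable relation $R\subseteq M\times M$ contains a definable function with the same domain.

\begin{thm}[\textbf{Characterization}]\label{thm:char}\hfill
\begin{enumerate}
\item A chain has definable strategies if and only if it has weak first order uniformization. For chains, the selection property is sufficient but not necessary.
\item An expansion of $\mathcal T_k$ ($k\geq2$) by finitely many unary predicates has definable strategies if and only if it has the selection property.
\end{enumerate}
\end{thm}

The ``if'' direction of (2) is Theorem \ref{thm:DR}(2). As an application, the solution in \cite{DR25} of the generalized Church problem over infinite alphabets extends to all the structures of Theorem \ref{thm:char} that have definable strategies. For pure ordinals, the range in which it is decidable and computable grows from $\alpha<\omega^\omega$ to $\alpha<\omega_2$ (Theorem \ref{thm:church}).

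The proof of Theorem \ref{thm:quasi} does not code strategies by sets. It uses a single property of games defined in a chain: boundedly many patterns of edges cross each cut. We show that solving a part of the game removes a pattern from every cut that this part crosses, and we argue by induction on the number of patterns. The outer induction, on the colors, follows Zielonka \cite{Zie98}. Lowering a width by removing something that crosses all cuts is an idea also used by Boja\'nczyk and Pilipczuk \cite{BP16}, for finite graphs of bounded pathwidth.

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:width} proves the main technical result. Section \ref{sec:def} derives the three theorems above, and adds a result on arbitrary countable structures. Section \ref{sec:church} treats the generalized Church problem.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC. All formulas are $\MSO$ formulas. ``Definable in $\mM$'' means definable using only the relations of $\mM$.

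\subsection{Selection and composition}

A structure has the \textbf{selection property} if every formula $\varphi(\bar X)$ that is satisfiable in it is satisfied by a definable tuple of sets. The structure $\mathcal T_k$ is the tree $\{0,\dots,k-1\}^*$ with the prefix order and with unary predicates for the last letter.

A \textbf{cut} of a linear order is a pair $(L,R)$, where $L$ is an initial segment and $R$ is its complement. We need one standard consequence of the composition method.

\begin{fact}[\cite{She75}]\label{fact:comp}
From a formula $\varphi(x,y)$ one can compute a number $n$ with the following property. For every chain and every cut $(L,R)$, each of $L$ and $R$ splits into at most $n$ classes so that, for $u\in L$ and $v\in R$, the truth values of $\varphi(u,v)$ and $\varphi(v,u)$ depend only on the classes of $u$ and $v$.
\end{fact}

The classes are given by the types of $(L,u)$ and $(R,v)$ at the quantifier depth of $\varphi$.

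\subsection{Games}

A \textbf{parity game} is $G=(V_I,V_{II},E,\Pi_0,\dots,\Pi_{d-1})$. The vertex set $V$ is partitioned into the vertices $V_I,V_{II}$ of the two players, and also into the colors $\Pi_i$. The owner of the current vertex moves along an edge of $E$. Player $I$ wins an infinite play if the least color seen infinitely often is even. The game is definable in $\mM$ if its sets and its edge relation are.

In the statements of our theorems every vertex has an out-neighbour. Auxiliary games may have \textbf{dead ends}, and a player who cannot move loses.

A \textbf{memoryless strategy} of a player assigns an out-neighbour to each of her vertices. It is \textbf{uniform winning} if it wins from every vertex of her winning region. A \textbf{uniform winning quasi-strategy} is a set of edges, with at least one edge leaving each of her vertices, such that she wins every play that starts in her winning region and in which she uses only these edges. Any memoryless strategy contained in it is uniform winning.

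\begin{fact}[\cite{EJ91,Zie98,Wal02}]\label{fact:games}
In every parity game, the two winning regions partition $V$, and each player has a memoryless strategy that wins from all of her region. The regions are defined in the game by formulas that are computable from $d$.
\end{fact}

\section{Bounded width games}\label{sec:width}

\begin{defi}
An \textbf{ordered game} is a parity game with a linear order on $V$. It has \textbf{index at most $n$} if, for every cut, each side splits into at most $n$ classes such that vertices in the same class have the same in-neighbours and the same out-neighbours on the other side.
\end{defi}

\begin{thm}\label{thm:main}
From $d$ and $n$ one can compute two formulas, in the language of ordered games, that define uniform winning quasi-strategies for the two players in every ordered game with $d$ colors and index at most $n$.
\end{thm}

Subsections \ref{sub:dom} and \ref{sub:width} set up an induction on the colors and on a variant of the index, called width. Subsection \ref{sub:thread} solves games in which one pattern of edges runs across all cuts. Subsection \ref{sub:sum} solves sums of such games, and subsection \ref{sub:decomp} shows that every connected game is such a sum.

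Until subsection \ref{sub:end}, all games are ordered, may have dead ends, and are \textbf{bipartite}: every edge joins vertices of different players.

\subsection{Dominions and filtrations}\label{sub:dom}

We write $G[Y]$ for the subgame induced on $Y\subseteq V$.

\begin{defi}
\begin{enumerate}
\item $G$ is \textbf{won} if player $I$ wins from every vertex.
\item A \textbf{solution} of $G$ is a set $\sigma\subseteq E$ that contains all edges leaving $V_{II}$ and at least one edge leaving each vertex of $V_I$, such that every infinite $\sigma$-path is winning for player $I$.
\item $X\subseteq V$ is a \textbf{dominion} if $G[X]$ is won and no edge leads from $X\cap V_{II}$ out of $X$.
\item For $X\subseteq V$, let $X^+=X\cup\{u\in V_I\mid \exists v\in X\ E(u,v)\}$ and $G/X=G[V\setminus X^+]$.
\end{enumerate}
\end{defi}

By Fact \ref{fact:games}, a game is won if and only if it has a solution. A union of dominions is a dominion. Hence every $Y\subseteq V$ contains a largest dominion $\Win(Y)$, and it is definable from $Y$.

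\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $G$ is won, then so is $G/X$, for every $X\subseteq V$.
\item If $X$ is a dominion of $G$ and $S$ is a dominion of $G/X$, then $X^+\cup S$ is a dominion of $G$.
\item If $Y$ is a dominion, then the dominions of $G[Y]$ are the dominions of $G$ contained in $Y$.
\item If $X$ is a dominion and no edge of $G[X]$ crosses the cut $(L,R)$, then $X\cap L$ and $X\cap R$ are dominions.
\end{enumerate}
\end{lem}
\begin{proof}
Since $G$ is bipartite, no edge leads from $V_I\setminus X^+$ into $X^+$. So a solution of $G$ restricts to a solution of $G/X$, which gives (1). For (2), player $I$ follows a solution on $S$ until the play enters $X^+$. She then moves into $X$ and follows a solution there. Items (3) and (4) are immediate.
\end{proof}

We consider classes of games that may carry finitely many additional relations. An object is \textbf{uniformly definable} if one formula defines it in all the games under consideration.

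\begin{defi}
A class of games is \textbf{tame} if its won members have uniformly definable solutions. It is \textbf{hereditary} if it is closed under induced subgames.
\end{defi}

The statement that a given formula defines a solution $\sigma$ is expressible in $\MSO$: to check the infinite paths, give all vertices of $(V,\sigma)$ to player $II$ and apply Fact \ref{fact:games}. So among finitely many candidate formulas we can always use the first that works. In particular, a finite union of tame classes is tame.

A \textbf{filtration} of a won game is a family of dominions that contains $\emptyset$ and $V$, is well-ordered by inclusion, and is closed under unions. Its \textbf{layers} are the games $G[Y\setminus X^+]$, for consecutive members $X\subsetneq Y$. The layers are won, by Lemma \ref{lem:basic}(1) applied to $G[Y]$.

\begin{lem}\label{lem:layer}
Suppose that membership in a filtration of $G$ is uniformly definable, and that a solution of each layer $G[Y\setminus X^+]$ is uniformly definable in $G$ from $X$ and $Y$. Then $G$ has a uniformly definable solution.
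\end{lem}
\begin{proof}
Each vertex $v$ lies in $Y\setminus X$ for a unique consecutive pair $X\subsetneq Y$. If $v\in V_{II}$, keep all its outgoing edges. If $v\in V_I\cap X^+$, keep its edges into $X$. Otherwise keep its edges in the solution of the layer.

Along a path of kept edges the pair never increases, so it is eventually constant. From then on the path stays in one layer and follows its solution.
\end{proof}

\subsection{Width and the induction}\label{sub:width}

For $u\in V_I$, let $\Gamma(u)\subseteq V_{II}$ be the set of all neighbours of $u$, \emph{in either direction}.

\begin{defi}
A \textbf{trace} at a cut $c=(L,R)$ is a nonempty set of the form $\Gamma(u)\cap R$ with $u\in V_I\cap L$, or of the form $\Gamma(u)\cap L$ with $u\in V_I\cap R$. The number of traces at $c$ is $w_G(c)$. The \textbf{width} of $G$ is the supremum of $w_G(c)$ over all cuts.
\end{defi}

Every cut of $G[Y]$ is induced by a cut $c$ of $G$, and we denote it by $c$ as well. Every trace of $G[Y]$ at $c$ is $T\cap Y$ for a trace $T$ of $G$ at $c$. Hence $w_{G[Y]}(c)\le w_G(c)$. The next lemma says when this inequality is strict.

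\begin{lem}\label{lem:drop}
Let $X$ be a dominion, and let $w_G(c)$ be finite. If some trace at $c$ meets $X$, then $w_{G/X}(c)<w_G(c)$. In particular, this holds if an edge of $G[X]$ crosses $c$.
\end{lem}
\begin{proof}
Let $v\in T\cap X$ for a trace $T$, and let $u\in V_I$ be any vertex whose trace at $c$ is $T$. If $E(u,v)$, then $u\in X^+$. If $E(v,u)$, then $u\in X$, because $v\in V_{II}$ and $X$ is a dominion. So no vertex with trace $T$ remains in $G/X$.
\end{proof}

For $D\subseteq\{0,\dots,d-1\}$, let $\cG(D,k)$ be the hereditary class of games of width at most $k$ that use only colors from $D$.

\begin{prop}\label{prop:tame}
Every class $\cG(D,k)$ is tame, and a formula witnessing this is computable.
\end{prop}

The proof is by induction on $|D|$, and then on $k$. It ends in subsection \ref{sub:decomp}. Every step is an explicit construction of formulas, which gives computability. If $D=\emptyset$ or $k=0$, there are no edges and nothing to prove. Otherwise let $p=\min D$.

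Suppose that $p$ is even, and let $G\in\cG(D,k)$ be won. Then $G/\Pi_p$ is a won member of $\cG(D\setminus\{p\},k)$, so it has a uniformly definable solution. Add to it all edges that leave $V_{II}\cup\Pi_p$ and all edges that enter $\Pi_p$. An infinite path of these edges either visits $\Pi_p$ infinitely often, or eventually follows the solution of $G/\Pi_p$. So we obtain a solution of $G$.

\medskip
\noindent\textbf{Standing assumptions.} Until the end of subsection \ref{sub:decomp}, $p$ is odd, $k\geq1$, all games belong to $\cG(D,k)$, and the classes $\cG(D\setminus\{p\},k)$ and $\cG(D,k-1)$ are tame.

\begin{lem}\label{lem:step}
Let $G$ be won and let $X\ne V$ be a dominion. There is a dominion $X^\bullet\supsetneq X$ such that both $X^\bullet$ and a solution of $G[X^\bullet\setminus X^+]$ are uniformly definable from $X$.
\end{lem}
\begin{proof}
The game $H=G/X$ is won. We put $X^\bullet=X^+\cup S$ for a dominion $S$ of $H$. If $H$ is empty, take $S=\emptyset$. If $H$ has dead ends, they belong to player $II$; let $S$ be the set of them.

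Otherwise let $S$ be the largest dominion of $H$ that avoids $\Pi_p$. Then $H[S]\in\cG(D\setminus\{p\},k)$, and it remains to see that $S\neq\emptyset$. Fix a solution $\sigma$ of $H$. If $\Pi_p$ were $\sigma$-reachable from every vertex, some $\sigma$-path would visit $\Pi_p$ infinitely often, and would be losing. So the set of vertices that are $\sigma$-reachable from some vertex avoids $\Pi_p$. This set is a nonempty dominion.
\end{proof}

\subsection{Threaded games}\label{sub:thread}

\begin{defi}
A cut $c$ is \textbf{full} if $w_G(c)=k$. A set $B\subseteq V$ is a \textbf{right thread} if $B\cap R$ is a trace at every full cut $(L,R)$. \textbf{Left threads} are defined with $B\cap L$. A game is \textbf{threaded} if it has a right thread or a left thread.
\end{defi}

\begin{lem}\label{lem:thread}
The class of threaded games is hereditary and tame.
\end{lem}
\begin{proof}
Suppose that a cut $c$ of $G$ induces a full cut of $G[Y]$. Then $c$ is full, and $T\mapsto T\cap Y$ is a bijection from the $k$ traces of $G$ at $c$ onto those of $G[Y]$. So if $B$ is a thread of $G$, then $B\cap Y$ is a thread of $G[Y]$. This proves heredity.

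For tameness, we may assume by symmetry that $G$ is won and has a right thread. A single thread need not be definable, so we use the union $B^*$ of all right threads. For an initial segment $L$ and a dominion $X$, put
\[
W(L)=\Win\big(L\cup(V\setminus B^*)\big),\qquad
\lambda(X)=\text{the least initial segment containing }X\cap B^*.
\]
Note that $X\subseteq W(\lambda(X))$.

\medskip\noindent\emph{Claim. For every dominion $X$, the game $G[W(\lambda(X))\setminus X^+]$ has width less than $k$.}

It suffices to consider a full cut $(L,R)$ of $G$. If $X\cap B^*$ meets $R$, then $X$ meets the trace $B\cap R$ for some right thread $B$, and Lemma \ref{lem:drop} applies. Otherwise $\lambda(X)\subseteq L$, so $W(\lambda(X))$ is disjoint from $B^*\cap R$. Then for any right thread $B$, the trace $B\cap R$ becomes empty in the subgame. This proves the claim.

\medskip
Define dominions by
\[
X_0=\emptyset,\qquad Y_\beta=W(\lambda(X_\beta)),\qquad X_{\beta+1}=Y_\beta^\bullet,\qquad
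X_\delta=\bigcup_{\beta<\delta}X_\beta\ \text{ for limit }\delta,
\]
and stop at the first ordinal $\theta$ with $Y_\theta=V$. The sets $X_\beta$ and $Y_\beta$ form a filtration. Its layers have uniformly definable solutions, by the claim and by Lemma \ref{lem:step}. In view of Lemma \ref{lem:layer}, it remains to define this filtration.

Let $L_\beta=\lambda(X_\beta)$. For $\beta<\theta$, the dominion $X_{\beta+1}$ is not contained in $W(L_\beta)$, so it has a vertex in $B^*\setminus L_\beta$. Thus $(L_\beta)_{\beta\le\theta}$ is strictly increasing and continuous. It is the orbit of $\emptyset$ under the definable map $g$ given by $g(L)=\lambda(W(L)^\bullet)$ if $W(L)\neq V$, and $g(L)=L$ otherwise.

For $Z\subseteq L$, call the maximal convex subsets of $L$ that lie inside $Z$ or outside $Z$ the \emph{pieces} of $(L,Z)$. An initial segment $L$ is one of the $L_\beta$ if and only if, for some $Z\subseteq L$:
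\begin{itemize}
\item the pieces are well-ordered by $<$; and
\item $g(L_K)=L_K\cup K$ for each piece $K$, where $L_K$ is the set of vertices below $K$.
\end{itemize}
Indeed, if $L=L_\beta$, take for $Z$ the union of the sets $L_{\gamma+1}\setminus L_\gamma$ with $\gamma<\beta$ even. Conversely, induction along the pieces shows that the piece number $\gamma$ is $L_{\gamma+1}\setminus L_\gamma$.

These conditions are expressible in $\MSO$. Finally, $Y_\beta=W(L_\beta)$, and $X_\beta$ is the union of the sets $W(L_\gamma)^\bullet$ with $L_\gamma\subsetneq L_\beta$. So the filtration is uniformly definable.
\end{proof}

\subsection{Sums of games}\label{sub:sum}

\begin{defi}
A \textbf{sum} is a game with an additional equivalence relation whose classes, called \textbf{blocks}, are convex and are ordered like an interval of $\mathbb Z$. A \textbf{border} is a cut between two consecutive blocks. For a class $\cC$, let $\Sum_m(\cC)$ be the class of sums $G$ in which every block induces a member of $\cC$ and $w_G(c)\le m$ at every border $c$.
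\end{defi}

Edges may join blocks that are arbitrarily far apart. If $\cC$ is hereditary, then so are $\Sum_m(\cC)$ and the following subclasses, in which we include the empty game:
\begin{itemize}
\item $\cC'$, the members of $\Sum_m(\cC)$ with finitely many blocks;
\item $\cC''$, the members of $\Sum_m(\cC)$ with a first block or a last block.
\end{itemize}

\begin{lem}\label{lem:sum}
If $\cC$ is hereditary and tame, then $\Sum_m(\cC)$ is tame for every $m$.
\end{lem}
\begin{proof}
We use induction on $m$, for all classes $\cC$ simultaneously. If $m=0$, there are no edges between blocks, and we take the union of the solutions of the blocks. Let $m>0$, and let $G\in\Sum_m(\cC)$ be won. In each of three steps we give a definable filtration and apply Lemma \ref{lem:layer}.

\medskip\noindent\textbf{Step 1: $\cC'$ is tame.}
Let the blocks be $V_1<\dots<V_r$. Put $X_0=\emptyset$, and for $1\le j\le r$ and $1\le i\le j+1$ put
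\[
X_j=\Win(V_1\cup\dots\cup V_j),\qquad X_{j,i}=\Win(X_{j-1}\cup V_i\cup\dots\cup V_j).
\]
Then $X_{j-1}=X_{j,j+1}\subseteq X_{j,j}\subseteq\dots\subseteq X_{j,1}=X_j$. These sets form a filtration. It is uniformly definable, since a block is specified by any of its vertices.

Consider consecutive members $X=X_{j,i+1}\subsetneq Y=X_{j,i}$. Compute $Z=X^\bullet$ in the game $G[Y]$, and insert $Z$ into the filtration. The layer between $X$ and $Z$ is solved by Lemma \ref{lem:step}.

Since $Z\subseteq Y$ and $Z\not\subseteq X$, there is a vertex $z\in Z\cap V_i$ outside $X_{j-1}$. Every border $(L,R)$ between $V_i$ and $V_j$ is crossed by an edge of $G[Z]$. Otherwise $Z\cap L$ would be a dominion inside $V_1\cup\dots\cup V_{j-1}$, and $z$ would be in $X_{j-1}$.

The remaining layer $G[Y\setminus Z^+]$ lies within $V_i\cup\dots\cup V_j$. By Lemma \ref{lem:drop}, it belongs to $\Sum_{m-1}(\cC)$, which is tame.

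\medskip\noindent\textbf{Step 2: $\cC''$ is tame.}
By symmetry and Step 1, we may assume that the blocks are $V_1<V_2<\cdots$. Define $X_j$ as before, and let $X=\bigcup_jX_j$. The layers between the sets $X_j$ belong to $\cC'$. If $X=V$, we are done.

Otherwise let $Z=X^\bullet$, and let $V_i$ be the first block that meets $Z\setminus X$. Every border $(L,R)$ to the right of $V_i$ is crossed by an edge of $G[Z]$. Otherwise the dominion $Z\cap L$ would be contained in some $X_j$, although it meets $Z\setminus X$.

Merge $V_1,\dots,V_i$ into one block, keeping the old equivalence as an additional relation. By Lemma \ref{lem:drop}, $G/Z$ becomes a member of $\Sum_{m-1}(\cC')$. This class is tame, by Step 1 and the induction hypothesis. So we may use the filtration consisting of the sets $X_j$, $X$, $Z$ and $V$.

\medskip\noindent\textbf{Step 3: $\Sum_m(\cC)$ is tame.}
Let $X$ be the union of the dominions $\Win(V_i)$ over all blocks $V_i$. Each $G[\Win(V_i)]$ is a won member of $\cC$, and the union of their solutions solves $G[X]$. If $X=V$, we are done.

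Otherwise let $Z=X^\bullet$. Some border is crossed by an edge of $G[Z]$, for otherwise every $Z\cap V_i$ would be a dominion, and $Z\subseteq X$. Keep exactly the borders that are crossed by an edge of $G[Z]$, and merge blocks across all the other borders.

At least one border is kept, so every merged block has a first or a last old block. By Lemma \ref{lem:drop}, $G/Z$ becomes a member of $\Sum_{m-1}(\cC'')$. This class is tame, by Step 2 and the induction hypothesis. So we may use the filtration $\emptyset\subseteq X\subseteq Z\subseteq V$.
\end{proof}

\subsection{Decomposition into threaded blocks}\label{sub:decomp}

\begin{lem}\label{lem:decomp}
Suppose that the underlying undirected graph of $G$ is connected. Then a uniformly definable equivalence relation makes $G$ a sum of threaded blocks.
\end{lem}
\begin{proof}
A cut is \emph{inside} a convex set $J$ if $J$ meets both of its sides. Call $J$ \emph{right-spanned} if there is a set $B$, a \emph{witness}, such that $B\cap R$ is a trace of $G$ at every cut $(L,R)$ inside $J$. Define \emph{left-spanned} symmetrically, and call $J$ \emph{spanned} if one of the two holds.

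Singletons are spanned, and so are convex subsets of spanned sets. The convex hull of an edge is spanned, with witness $\Gamma(u)$, where $u$ is the endpoint in $V_I$.

\medskip\noindent\emph{(a) Every spanned set is contained in a maximal one.}
By Zorn's lemma, it suffices to show that the union of a nested family of spanned sets is spanned. Passing to a cofinal subfamily, we may assume that all of them are right-spanned. Each cut has finitely many traces, so the sets $B$ that work at that cut form a closed subset of $2^V$. Any finitely many cuts inside the union are inside a single member of the family. By compactness of $2^V$, one set $B$ works at all the cuts inside the union.

\medskip\noindent\emph{(b) Every cut $c=(L,R)$ is inside at most $k$ maximal spanned sets.}
Let $c$ be inside two such sets $J,J'$, whose witnesses $B,B'$ give the same trace at $c$. We show that $J=J'$. Both sets are spanned in the same direction, say to the right, so $B\cap R=B'\cap R$. We may assume that $J\cap L\supseteq J'\cap L$. A cut that is inside $J\cup J'$ but not inside $J$ lies to the right of $c$ and is inside $J'$. There $B$ and $B'$ give the same trace. So $B$ witnesses that $J\cup J'$ is spanned, and maximality gives $J=J'$.

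\medskip
Let $u\sim v$ if $u$ and $v$ belong to the same maximal spanned sets. This relation is uniformly definable. Its classes are convex, because the maximal spanned sets are convex, cover $V$, and are pairwise incomparable under inclusion.

Let $J$ be a maximal spanned set. Any other one that meets $J$ has inside it one of the two cuts that bound $J$. By (b), there are at most $2k$ such sets, so $J$ consists of finitely many classes. Every edge lies in some $J$, and $G$ is connected. Hence there are finitely many classes between any two vertices, and the classes are ordered like an interval of $\mathbb Z$.

Finally, let $K$ be a class. It is spanned, say with witness $B$. A full cut of $G[K]$ is induced by a cut of $G$ inside $K$. At that cut, $T\mapsto T\cap K$ is a bijection between the traces of $G$ and those of $G[K]$. So $B\cap K$ is a thread of $G[K]$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:tame}]
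Let $\cC$ be the class of threaded games. By Lemmas \ref{lem:thread} and \ref{lem:sum}, $\Sum_k(\cC)$ is tame. By Lemma \ref{lem:decomp}, the connected members of $\cG(D,k)$ form a tame class. In an arbitrary won member of $\cG(D,k)$, the connected components are won and definable, and we take the union of their solutions.
\end{proof}

\subsection{From index to width}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat player $I$; for player $II$, exchange the players and add $1$ to the colors. Outside her winning region we allow all her edges. Restricting the game to her winning region does not increase the index. So assume that $G$ is won and has index at most $n$.

Define a bipartite game $G'$ on $V\times\{I,II\}$, ordered lexicographically with $(v,I)<(v,II)$. The vertex $(v,t)$ belongs to player $t$ and has the color of $v$. If $u$ belongs to player $t$ and $t'$ is the other player, then $G'$ has an edge from $(u,t')$ to $(u,t)$, and an edge from $(u,t)$ to $(v,t')$ whenever $E(u,v)$. The plays of $G'$ are the plays of $G$ with some vertices doubled, so $G'$ is won.

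Consider a cut of $G'$ that does not separate two copies of a vertex. The trace of $(u,I)$ is determined by the side, the class and the owner of $u$. So there are at most $4n$ traces. Moving the cut past one vertex $(v,I)$ adds at most one trace. Hence $G'$ has width at most $4n+1$.

Proposition \ref{prop:tame} gives a formula that defines a solution $\sigma'$ of $G'$. A subset of $V\times\{I,II\}$ is a pair of subsets of $V$, so this formula translates effectively to $G$. The required quasi-strategy consists of the edges $(u,v)$ with $u\in V_I$ and $((u,I),(v,II))\in\sigma'$.
\end{proof}

\begin{rem}
The formulas must have access to the order. Take a finite path with edges in both directions, all of whose vertices belong to player $I$. Give the two endpoints loops and color $0$, and give the other vertices color $1$. A winning quasi-strategy has no cycle of length two among the inner vertices. If it is also invariant under reflection, it locates the middle of the path. No $\MSO$ formula does this on all finite paths.
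\end{rem}

\section{Definable strategies}\label{sec:def}

\subsection{Chains}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
A game defined in a chain inherits the order of the chain. By Fact \ref{fact:comp}, its index is at most a number $n$ that is computable from the formula for $E$. Substitute the defining formulas of the game into the formulas of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
At each vertex, take the least move offered by the quasi-strategy of Theorem \ref{thm:quasi}.
\end{proof}

The same conclusion holds for all expansions of $(\mathbb Z,<)$ by unary predicates. At a vertex $x$, take the least offered move $y\geq x$ if there is one, and the greatest offered move otherwise.

\begin{lem}\label{lem:nec}
Every structure with definable strategies has weak first order uniformization.
\end{lem}
\begin{proof}
Given a definable relation $R$, let every element be a vertex of player $I$ with color $0$. The edges are the pairs in $R$, together with a loop at each element outside the domain of $R$. A definable strategy, restricted to the domain of $R$, is a function as required.
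\end{proof}

\begin{prop}\label{prop:chainsel}
A chain with the selection property has weak first order uniformization.
\end{prop}
\begin{proof}
Let $R$ be definable. It suffices to define a uniformizing function with the help of set parameters. Indeed, the correctness of the parameters is then expressible, and selection makes them definable.

If $R(x,x)$, we choose $x$. By symmetry, it remains to choose an element of $N(x)=\{y>x\mid R(x,y)\}$ whenever this set is nonempty. Call two such points $x,x'$ equivalent if $N(x)$ and $N(x')$ have a common nonempty final segment. For each equivalence class $e$, fix a representative $x_e$ and a well-ordered cofinal subset $W_e$ of $N(x_e)$. Let $J_e$ be the convex hull of $W_e$.

Let $n$ be given by Fact \ref{fact:comp} for $R$. If $z\in J_e$, then $x_e<z$ and $N(x_e)\cap[z,\infty)$ is nonempty. These sets differ for different $e$. So each point $z$ lies in at most $n$ of the sets $J_e$. Any finitely many $J_e$ can therefore be given $n$ labels so that sets with the same label are disjoint: label them greedily, in the order of their least elements. By compactness, the same holds for the whole family.

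For each label $i$ take three parameters: the union $C_i$ of the classes $e$ with label $i$, the union $Z_i$ of their sets $W_e$, and the set $F_i$ of their points $\min W_e$. Let $x\in C_i$ belong to the class $e$. Then $\min W_e$ is the greatest element of $F_i$ that is less than or equal to some element of $N(x)$. Hence
\[
W_e\cap N(x)=\{y\in Z_i\cap N(x)\mid y\geq\min W_e\}
\]
is definable from $x$ and the parameters. It is nonempty and well-ordered, and we choose its least element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}(1)]
If a chain has weak first order uniformization, apply it to the quasi-strategies of Theorem \ref{thm:quasi}. The converse is Lemma \ref{lem:nec}. Selection is sufficient by Proposition \ref{prop:chainsel}. It is not necessary: $(\omega^\omega,<)$ has definable strategies by Theorem \ref{thm:ord}, and it lacks the selection property \cite{RS08}.
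\end{proof}

\subsection{Trees}

We use the standard emptiness game of a tree automaton. A connection between definable strategies and choice in the tree already appears in \cite{CLNW10}.

\begin{proof}[Proof of Theorem \ref{thm:char}(2)]
One direction is Theorem \ref{thm:DR}(2). For the other, suppose that $\mM=(\mathcal T_k,\bar P)$ has definable strategies, and let $\varphi(\bar X)$ be satisfiable in $\mM$. By Rabin's theorem \cite{Rab69}, there is a nondeterministic parity tree automaton that accepts a labelling $(\bar X,\bar P)$ exactly when it satisfies $\varphi$. Let $Q$ be its set of states, $q_0$ its initial state and $\Delta$ its set of transitions.

Player $I$ owns the vertices $(x,q)$, and player $II$ owns the vertices $(x,\delta)$, where $x$ is a node, $q\in Q$ and $\delta\in\Delta$. From $(x,q)$, player $I$ moves to $(x,\delta)$ for a transition $\delta=(q,a,r_0,\dots,r_{k-1})$ whose letter $a$ agrees with $\bar P$ at $x$. Both vertices have the color of $q$. Player $II$ then moves to some $(xi,r_i)$. To avoid dead ends, player $I$ may also move to a sink with a loop and an odd color.

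Since $k\geq 2$, there are distinct nonempty words $w_t$, for $t\in Q\cup\Delta$, all of the same length. Represent $(x,t)$ by the node $xw_t$, and the sink by the root. This map is injective, and it makes the game definable in $\mM$.

An accepting run on a tuple satisfying $\varphi$ gives player $I$ a winning strategy from $(\epsilon,q_0)$. So she has a definable memoryless one. For each node $x$, exactly one vertex $(x,\delta_x)$ is reachable from $(\epsilon,q_0)$ under this strategy. Reachability is definable, so the letters of the transitions $\delta_x$ determine a definable tuple $\bar X$. The transitions $\delta_x$ form an accepting run on $(\bar X,\bar P)$. Hence $\bar X$ satisfies $\varphi$.
\end{proof}

\subsection{Arbitrary countable structures}

For an arbitrary structure with selection, \cite[Section 3]{DR25} gives definable strategies in games of bounded degree. It also gives them in games of bounded out-degree whose sets of out-neighbours can be definably ordered. In countable structures the orders are not needed, and only the degree of the player concerned matters.

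\begin{thm}\label{thm:countable}
Let $\mM$ be a countable structure with the selection property.
\begin{enumerate}
\item $\mM$ has weak first order uniformization.
\item If the vertices of a player in a definable parity game have bounded out-degree, then this player has a definable uniform memoryless winning strategy.
\end{enumerate}
\end{thm}

The proof uses a variant of normal spanning trees \cite{Jun69}. Courcelle \cite{Cou03} and Blumensath \cite{Blu10} used such trees to choose an element from each edge of a hypergraph of bounded rank. In (1), the sets from which we choose may be infinite.

\begin{proof}
(1) View a definable relation as an undirected bipartite graph between its domain $S$ and a disjoint copy $A$ of the universe. As in Proposition \ref{prop:chainsel}, it suffices to choose a neighbour of each $s\in S$ by a formula with set parameters. Fix an enumeration of $S$.

We build a forest whose nodes are connected sets of vertices that meet $S$. The roots are the connected components that meet $S$. At a node $C$ we pick $a_C\in C\cap A$, and let $B_C$ be its set of neighbours in $C$. The children of $C$ are the components of $C\setminus(\{a_C\}\cup B_C)$ that meet $S$. By induction, a node that contains $s\in S$ contains all neighbours of $s$.

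At a root, $a_C$ is arbitrary. A child $C'$ of $C$ has vertices adjacent to $B_C$, since $C$ is connected. Among them, let $a_{C'}$ be one that is nearest, within $C'$, to the first element of $S\cap C'$.

Every $s\in S$ lies in some $B_C$. Otherwise $s$ lies in all nodes $C$ of an infinite branch. The first element of $S\cap C$ is then eventually a fixed $s^*$. Consider such a node $C$, and a shortest path $a_C,s_1,a_1,\dots,s^*$ in it. The part from $a_1$ on lies in the next node of the branch, and $a_1$ is adjacent to $s_1\in B_C$. So the distance from $a_C$ to $s^*$ decreases at every step along the branch, which is impossible.

Let $Z$ be the set of all $a_C$. Write $a_C\sqsubseteq a_{C'}$ if $C'\subseteq C$. For $s\in B_C$, the vertex $a_C$ is the $\sqsubseteq$-least neighbour of $s$ in $Z$. So it suffices to define $\sqsubseteq$.

Give $a_C$ and all elements of $B_C$ the parity of the depth of $C$. The parameters are $Z$ and these parities. For $a\in Z$, let $X_a$ be the least set $X\subseteq Z\setminus\{a\}$ that is closed under the following rule:
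\begin{quote}
if $b\in Z\setminus\{a\}$, and every neighbour of $b$ of the opposite parity has a neighbour in $X$, then $b\in X$.
\end{quote}
The set $X_a$ is definable from $a$ and the parameters. We claim that $X_a=\{b\in Z\mid a\not\sqsubseteq b\}$.

A neighbour of $b$ of the opposite parity lies in $B_C$ for some $a_C\sqsubset b$. So induction on depth gives the inclusion $\supseteq$. Conversely, let $a\sqsubset b=a_{C'}$, and let $C$ be the parent of $C'$. Then $b$ has a neighbour $s\in B_C$. It has the opposite parity, and all its neighbours in $Z$ are $\sqsupseteq a_C\sqsupseteq a$. So the right-hand side is closed under the rule, which gives the inclusion $\subseteq$.

(2) Let $r$ bound the out-degree. Applying (1) $r$ times gives definable partial functions $f_1,\dots,f_r$ that list the out-neighbours of each vertex of the player. We now argue as in \cite{DR25}. Every memoryless strategy of the player is coded by a partition of her vertices into $r$ sets. By Fact \ref{fact:games}, being the code of a uniform winning strategy is expressible, and such a code exists. Selection gives a definable one.
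\end{proof}

\section{Generalized Church Problem}\label{sec:church}

We recall the setting of \cite[Section 5]{DR25}. An \textbf{edge labelled parity game} has vertex sets $V_{in},V_{out}$, nonempty and possibly infinite alphabets $\Sigma_{in},\Sigma_{out}$, an initial vertex $v_0\in V_{in}$, and a coloring. Its transition function $\delta$ maps $V_{in}\times\Sigma_{in}$ to $V_{out}$, and $V_{out}\times\Sigma_{out}$ to $V_{in}$. It is definable in $\mM$ if all these data are; in particular, the alphabets are subsets of the universe.

A pair $(x,y)\in\Sigma_{in}^\omega\times\Sigma_{out}^\omega$, read alternately, determines a play. The game is \textbf{realizable} if there is an operator $F$ such that $F(x)(n)$ depends only on $x(0),\dots,x(n)$, and the output player wins $(x,F(x))$ for every $x$. A \textbf{definable transducer} has a definable set of states, a definable initial state, and a definable map that sends a state and an input letter to a state and an output letter. It \textbf{implements} the game if the operator it computes is such an $F$.

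\begin{thm}[\textbf{Synthesis of definable infinite state systems}]\label{thm:church}\hfill
\begin{enumerate}
\item (Definability) Let $\mM$ be a chain with weak first order uniformization, or an expansion of $\mathcal T_k$ by unary predicates with the selection property. Every realizable game definable in $\mM$ is implemented by a transducer definable in $\mM$.
\item (Computability) From formulas for an edge labelled game one can compute a sentence $\rho$ and formulas for a transducer, with the following property. In every labelled ordinal in which the given formulas define a game, $\rho$ holds if and only if the game is realizable. In that case the transducer implements the game.
\item (Decidability) For every $\alpha<\omega_2$, realizability of games definable in $(\alpha,<)$ is decidable.
\end{enumerate}
\end{thm}

\begin{proof}
We follow the reduction in \cite{DR25}. The game is realizable if and only if the output player wins from $v_0$ after the labels are forgotten. Fact \ref{fact:games} gives a sentence $\rho$ that expresses this.

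In (1), $\mM$ has definable strategies by Theorem \ref{thm:char}, and weak first order uniformization by Lemma \ref{lem:nec}. Let $s$ be a definable uniform memoryless winning strategy of the output player. Let $\ell:V_{out}\to\Sigma_{out}$ be a definable function with $\delta(v,\ell(v))=s(v)$. The transducer has the states $V_{in}$ and starts at $v_0$. In state $v$, on input $a$, it outputs $\ell(\delta(v,a))$ and moves to $s(\delta(v,a))$. Its runs follow $s$, so it implements the game whenever the game is realizable.

For (2), take $s$ from Theorem \ref{thm:ord}, and let $\ell(v)$ be the least suitable letter. For (3), the monadic theory of every ordinal below $\omega_2$ is decidable \cite{She75,BZ83}.
\end{proof}

For trees, the corresponding result of \cite{DR25} assumes that one selector works over the whole class of subtrees of $\mM$. Item (1) needs selection only in $\mM$ itself.

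\section{Conclusion}

We have characterized the chains and the labelled $k$-ary trees in which definable parity games have definable winning strategies. On trees the selection property is exactly what is needed. On chains it is enough to be able to choose one move at a time, so every labelled ordinal qualifies.

We do not know whether the selection property implies definable strategies in every structure, with no assumption on the degree. For countable structures, Theorem \ref{thm:countable} reduces this question to the existence of definable uniform winning quasi-strategies.

\end{document}
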